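\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\slr}{SL(2,{\mathbb R})}
\newcommand{\hyp}{{\mathbb H}^2}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\preu}{\noindent{\sl Proof:~}}
\newcommand{\bull}{~{\sc q.e.d.}}

\title{Fuchsian Affine Actions and the Mean Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $\G$ is the fundamental group of a closed surface, assumed
infinite, and $\lambda$ is an irreducible representation of $\slr$ on a
finite dimensional real vector space $V$. An affine action $\rho$ of $\G$
on $V$ is called {\it Fuchsian} when its linear part is
$\lambda\circ\iota$ for some discrete faithful $\iota:\G\to\slr$. It is
{\it proper} when, for each compact $K\subset V$, only finitely many
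$\g\in\G$ satisfy $\rho(\g)K\cap K\neq\emptyset$.

We give a short proof, by elementary calculus, of the following theorem of
F.~Labourie \cite{Lab1}.

\begin{theorem}\label{main}
Whatever the dimension of $V$, no Fuchsian affine action of $\G$ on $V$ is
proper.
\end{theorem}

The difficult dimensions are those of the form $4p+3$. In dimension $3$,
where free groups do act properly by a construction of G.~Margulis
\cite{Mar}, the theorem is due to G.~Mess \cite{Mess}, with a second proof
by W.~Goldman and G.~Margulis \cite{GM}. Labourie's proof represents the
translation part of $\rho$ by a holomorphic differential, and writes the
Margulis invariants as the periods of a function of mean zero on the unit
tangent bundle. It concludes with a result on Anosov flows and Margulis'
opposite sign lemma. These last two ingredients can be replaced by the
properness criterion of Goldman, Labourie and Margulis \cite{GLM}, which is
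stated in terms of invariant measures. J.~Danciger and T.~Zhang \cite{DZ},
and then Labourie \cite{Lab2}, extended the theorem to Hitchin linear
parts. They combine a generalization of that criterion \cite{GT} with
positivity and with the thermodynamic formalism, respectively.

The proof below uses none of these results, and treats all dimensions
greater than $1$ together. We regard $V$ as a space of polynomials, as in
Eichler's theory \cite{Eich}, and attach equivariantly a polynomial $P_z$
to each point $z=x+iy$ of the upper half-plane. The points of $V$ that
violate properness are Taylor polynomials of $P_z$ at $x$, cut off at half
the maximal degree, where $y$ is small and $x$ is given by the mean value
theorem.

Two of the ideas are borrowed. An equivariant map, that is, a section of
the flat affine bundle, is used in \cite{Lab1} and \cite{GLM}. Controlling
its expanding and contracting components by integration along geodesics is
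the idea behind the neutralized sections of \cite{GLM}. The step that
appears to be new is paragraph \ref{horizontal}: up to a bounded error, the
one remaining component is the derivative along a horocycle of a bounded
function. This remark does the work of the holomorphic differentials, of the
ergodic theory and of the opposite sign lemma.

\section{Representations of $\slr$, polynomials and norms}

This section fixes a model for $V$, and a norm on it for each point of the
upper half-plane $\hyp$.

Write $\dim V=2n+1$, where {\it $n$ is an integer or a half-integer}. Up to
isomorphism, $V$ is the space of real polynomials $Q(t)$ of degree at most
$2n$, with the action
$$
\big(\lambda(g)^{-1}Q\big)(t)=(ct+d)^{2n}\,Q\Big(\frac{at+b}{ct+d}\Big),
\qquad g=\begin{pmatrix}a&b\\ c&d\end{pmatrix}.
$$
The letter $j$ will denote an integer with $0\leq j\leq 2n$, and $Q^{(j)}$
the $j$-th derivative of $Q$ in the variable $t$. For $z=x+iy\in\hyp$,
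define a norm on $V$ by
$$
\|Q\|_z=\max_j\ y^{j-n}\,|Q^{(j)}(x)|.
$$

\begin{lemma}\label{norms}
There is a constant $A$ such that $\|\lambda(g)Q\|_{gz}\leq A\|Q\|_z$ for
all $g\in\slr$, $z\in\hyp$ and $Q\in V$.
\end{lemma}

\preu The matrix
$g_z=y^{-1/2}\left(\begin{smallmatrix}y&x\\ 0&1\end{smallmatrix}\right)$
sends $i$ to $z$, and $(\lambda(g_z)^{-1}Q)(t)=y^{-n}Q(x+yt)$. Hence
$\|Q\|_z=\|\lambda(g_z)^{-1}Q\|_i$, and
$$
\|\lambda(g)Q\|_{gz}=\|\lambda(k)\lambda(g_z)^{-1}Q\|_i,
\qquad\text{where } k=g_{gz}^{-1}\,g\,g_z.
$$
Since $k$ fixes $i$, it lies in the compact group $SO(2)$, on which the
operator norm of $\lambda$ is bounded.\bull

\section{An equivariant family of polynomials}

We now fix a Fuchsian affine action $\rho$, and identify $\G$ with
$\iota(\G)$. Being discrete and torsion free, $\G$ acts properly and freely
on $\hyp$. The quotient surface is homotopy equivalent to our closed
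surface, so it has nonzero second homology modulo $2$, and is compact.
Choose a compact set $D\subset\hyp$ whose translates by $\G$ cover $\hyp$.

\begin{lemma}\label{family}
There are a smooth map $z\mapsto P_z$ from $\hyp$ to $V$ and a constant $C$
such that, for all $\g\in\G$ and $z=x+iy\in\hyp$,
$$
P_{\g z}=\rho(\g)P_z,\qquad
\|\partial_xP_z\|_z\leq \frac Cy,\qquad
\|\partial_yP_z\|_z\leq \frac Cy.
$$
\end{lemma}

\preu Take a smooth function $\chi\geq0$ on $\hyp$, compactly supported and
positive on $D$, and set
$$
P_z=\frac{\sum_{\g\in\G}\chi(\g^{-1}z)\,\rho(\g)(0)}
{\sum_{\g\in\G}\chi(\g^{-1}z)}.
$$
The sums are locally finite, and $P$ is equivariant because affine maps
preserve barycenters. Differentiating, we get
$dP_{\g z}(\g_*v)=\lambda(\g)\,dP_z(v)$ for every tangent vector $v$ at
$z$. The function $\|dP_z(v)\|_z$ is bounded on the compact set of
hyperbolic unit vectors based in $D$. By lemma \ref{norms}, it is therefore
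bounded on all unit vectors, and in particular on $y\partial_x$ and
$y\partial_y$.\bull

\section{Main theorem in dimension at least $2$}

Assume $n>0$, and consider the smooth real functions
$$
p_j(x,y)=P_{x+iy}^{(j)}(x),\qquad p_{2n+1}=0.
$$
By the chain rule, $\partial_yp_j=(\partial_yP_z)^{(j)}(x)$ and
$\partial_xp_j=(\partial_xP_z)^{(j)}(x)+p_{j+1}$. The bounds of lemma
\ref{family} thus read
\begin{align}
|\partial_yp_j|&\leq C\,y^{n-j-1},\label{dy}\\
|\partial_xp_j-p_{j+1}|&\leq C\,y^{n-j-1}.\label{dx}
\end{align}
From now on $0\leq x\leq1$ and $0<y\leq1$, and the constants implied by
$O(\cdot)$ depend on neither $x$ nor $y$.

\subsection{Vertical segments}

The functions $p_j(\cdot,1)$ are bounded on $[0,1]$. Integrating
(\ref{dy}) between $y$ and $1$, we obtain
\begin{equation}\label{vertical}
p_j(x,y)=O(1)\ \text{ if } j<n,\qquad
p_j(x,y)=O(y^{n-j})\ \text{ if } j>n.
\end{equation}

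\subsection{Horizontal segments}\label{horizontal}

If $n$ is not an integer, (\ref{vertical}) covers every index, and we set
$x_y=0$. If $n$ is an integer, the mean value theorem gives, for each $y$,
a point $x_y\in[0,1]$ such that
$$
(\partial_xp_{n-1})(x_y,y)=p_{n-1}(1,y)-p_{n-1}(0,y).
$$
The right hand side is $O(1)$ by (\ref{vertical}). For $j=n-1$, inequality
(\ref{dx}) says that $|\partial_xp_{n-1}-p_n|\leq C$. Therefore
\begin{equation}\label{middle}
p_n(x_y,y)=O(1).
\end{equation}

\subsection{Taylor polynomials}

Let $z_y=x_y+iy$, and cut off the Taylor expansion of $P_{z_y}$ at $x_y$:
$$
Q_y(t)=\sum_{j\leq n}p_j(x_y,y)\,\frac{(t-x_y)^j}{j!}.
$$
By (\ref{vertical}) and (\ref{middle}), the polynomials $Q_y$ stay in a
bounded subset of $V$. By the second half of (\ref{vertical}),
$$
\|Q_y-P_{z_y}\|_{z_y}=\max_{j>n}\ y^{j-n}\,|p_j(x_y,y)|=O(1).
$$
Choose $\g_y\in\G$ such that $w_y=\g_yz_y$ lies in $D$. The equivariance of
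$P$ and lemma \ref{norms} give
$$
\|\rho(\g_y)Q_y-P_{w_y}\|_{w_y}
=\|\lambda(\g_y)(Q_y-P_{z_y})\|_{\g_yz_y}=O(1).
$$
As $w$ ranges over the compact set $D$, the polynomials $P_w$ are bounded
and the norms $\|\cdot\|_w$ are uniformly equivalent. So the polynomials
$\rho(\g_y)Q_y$ are bounded too.

Let $K\subset V$ be a compact set containing all the $Q_y$ and all the
$\rho(\g_y)Q_y$. Then $\rho(\g_y)K$ meets $K$ for every $y\in(0,1]$. The
$\g_y$ take infinitely many values, since the compact sets $\g_y^{-1}D$
contain the points $z_y$, whose imaginary parts tend to $0$. Hence $\rho$
is not proper.\bull

\medskip
\noindent{\sl Remark.} To compare with \cite{Lab1}, suppose that $n$ is an
integer and that some $\g\in\G$ acts by $z\mapsto e^{\ell}z$, with
$\ell>0$. The linear form $Q\mapsto Q^{(n)}(0)$ is then invariant under
$\lambda(\g)$, and
$$
p_n(0,e^\ell)-p_n(0,1)=\big(\rho(\g)P_i-P_i\big)^{(n)}(0)
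$$
is the Margulis invariant of $\rho(\g)$, up to normalization. Thus
(\ref{middle}) provides arbitrarily long geodesic segments on which the
analogue of this invariant is bounded. The proof never needs to close them
up.

\section{The remaining dimension}

If $\dim V=1$, then $\lambda$ is trivial and $\G$ acts by translations. The
fundamental group of a closed hyperbolic surface is nonabelian and torsion
free, so it contains a commutator of infinite order. All the powers of this
commutator act trivially, and the action is not proper. This completes the
proof of theorem \ref{main}.

\end{document}
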